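\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\SVir}{\mathrm{SVir}}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Classification of Harish-Chandra Modules\\
over the Higher Rank Virasoro and Super-Virasoro Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract:}
We give a short proof of Su's theorem that every Harish-Chandra module over a higher rank Virasoro or super-Virasoro algebra belongs to the intermediate series or is finitely-dense. All ranks and both kinds of algebras are treated at once, and the result comes out in the sharper form that Lu and Zhao established for the Lie algebras. When the multiplicities are unbounded, a dimension count in the module and its dual confines the weights to a half-space, and one commutation relation shows that this half-space is rational. When they are bounded, the result follows from Lie's theorem applied to a space of coinvariants. The only classification we quote is that of the uniformly bounded irreducible modules over the ordinary Virasoro algebra.}

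\section{Introduction}

Enlarging the index group $\Z$ of the Virasoro algebra gives the higher rank Virasoro algebras [10]. Doing the same to the Neveu--Schwarz and Ramond superalgebras gives the higher rank super-Virasoro algebras [11]. To define them, fix a subgroup $M=\Z b_1\oplus\cdots\oplus\Z b_n$ of $\C$ of rank $n\ge1$ and a number $s\in\frac12M$. The Lie superalgebra $\SVir[M,s]$ has a basis consisting of an even central element $c$, even elements $L_\mu$ ($\mu\in M$) and odd elements $G_\eta$ ($\eta\in s+M$), with
\begin{equation}\label{rel}
\begin{gathered}
{}[L_\mu,L_\nu]=(\nu-\mu)L_{\mu+\nu}-\tfrac{\mu^3-\mu}{12}\delta_{\mu,-\nu}\,c,
\qquad [L_\mu,G_\eta]=(\eta-\tfrac\mu2)G_{\mu+\eta},\\
[G_\eta,G_\zeta]=2L_{\eta+\zeta}+\tfrac13(\eta^2-\tfrac14)\delta_{\eta,-\zeta}\,c .
\end{gathered}
\end{equation}
(The sign of the last central term is the one required by the Jacobi identity. It differs from that printed in [14] and plays no part below.) The even part is the Lie algebra $\Vir[M]$, and $\Vir=\Vir[\Z]$ is the Virasoro algebra. \emph{Higher rank} means $n\ge2$. Throughout, $\g$ is $\Vir[M]$ or $\SVir[M,s]$. In the first case we put $s=0$ and read every $G_\eta$ as zero. In the second, modules and submodules are $\Z/2\Z$-graded.

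A \emph{Harish-Chandra module} is an irreducible module $V=\bigoplus_{\lambda\in\C}V_\lambda$ whose $L_0$-eigenspaces $V_\lambda$ are finite dimensional. On such a module $c$ is a scalar. A weight module is \emph{uniformly bounded} if its multiplicities $\dim V_\lambda$ have a common bound. It is \emph{of the intermediate series} if it is indecomposable and its multiplicities are at most one (in each parity, in the super case). Following [14], $V$ is \emph{finitely-dense} if, over some rank two subalgebra $\Vir[\Z\beta_1\oplus\Z\beta_2]$, it contains a nonzero quotient of a generalized Verma module. The latter is induced from a $\Vir[\Z\beta_1]$-module of the intermediate series on which all $L_{i\beta_1+j\beta_2}$ with $j>0$ act as zero.

The Harish-Chandra modules over $\Vir$ were classified by Mathieu [8]; see also [7] for the uniformly bounded ones. In higher rank, Su [14] proved the following.

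\begin{theorem}\label{main}
If $n\ge2$, every Harish-Chandra $\g$-module is of the intermediate series or is finitely-dense.
\end{theorem}

We prove a more precise statement. Put $\Gamma=M+\Z s$, and let $\g_\gamma$ be the $\gamma$-eigenspace of $\operatorname{ad}L_0$, so that $\g=\bigoplus_{\gamma\in\Gamma}\g_\gamma$. A surjective homomorphism $f:\Gamma\to\Z$ splits $\g$ as $\g^-\oplus\g^0\oplus\g^+$ according to the sign of $f(\gamma)$. Here $\g^0$ is a Virasoro or super-Virasoro algebra of rank $n-1$.

\begin{theorem}\label{sharp}
Let $V$ be a Harish-Chandra $\g$-module.
\begin{enumerate}
\item[\rm(1)] If $n\ge1$ and $V$ is uniformly bounded, then $V$ is of the intermediate series.
\item[\rm(2)] If $n\ge2$ and $V$ is not uniformly bounded, then $V$ is the unique irreducible quotient of $U(\g)\otimes_{U(\g^0\oplus\g^+)}X$, for some $f$ as above and some nontrivial irreducible $\g^0$-module $X$ of the intermediate series, with $\g^+X=0$.
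\end{enumerate}
\end{theorem}

Part (1) was obtained by long computations in [12,13] and is an input to [14]. For $\Vir[M]$, Billig and Futorny [3] gave a conceptual proof that starts from the rank one case, constructs an $A$-cover, and classifies the modules with a compatible action of the functions on a torus. Part (2) for $\Vir[M]$ is due to Lu and Zhao [6], and the modules occurring in it were constructed in [4]. Both [14] and [6] first work in rank two. They examine how each lattice line meets the set of weights, extract a limiting slope, and then eliminate the remaining configurations. In [6] a further induction on the rank follows.

The main simplification here is that Lemmas 3.1--3.4 replace all of this analysis, in every rank, without using any representation theory of $\Vir$. Two observations make this possible. First, passing to the dual module shows that certain operators are surjective, which forces weight spaces to vanish. Second, one instance of \eqref{rel} excludes an irrational half-space. In part (1), a finite dimensional space of coinvariants replaces both the $A$-cover and the auxiliary classification in [3], and the same argument covers the super case.

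Several ideas are borrowed, although we prove what we use. Lemma 3.1 and the bound on the top layer of $V$ adapt arguments of [14,6]. The dimension count in Lemma 3.2 is that of [12, Section 3]. Convex separation was applied to sets of weights by Mazorchuk and Zhao [9], for modules already known to miss a weight. The operators in Lemma 2.3 are the differentiators of [2,3], where the idea of extracting one differentiator from a product of them also appears; for their connection with formal distributions see [1]. The finiteness argument in Lemma 2.4 is modelled on the one for the $A$-cover in [2].

Section 2 states the two results we quote and proves Theorem \ref{sharp}(1). Section 3 proves Theorem \ref{sharp}(2) and Theorem \ref{main}.

\section{Preliminaries and the Uniformly Bounded Case}

For $a,b\in\C$, let $A_{a,b}$ be the $\Vir$-module with basis $\{x_j\mid j\in\Z\}$ on which $c=0$ and $L_ix_j=(a+j+ib)x_{i+j}$. The first lemma is the rank one theorem of [7,8]. The second is Lie's theorem for superalgebras [5, Sections 1.3 and 5.2].

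\begin{lemma}\label{rankone}
An irreducible uniformly bounded $\Vir$-module is a subquotient of some $A_{a,b}$. If it is nontrivial, every nonzero element of $a+\Z$ is one of its weights.
\end{lemma}

\begin{lemma}\label{lie}
Let $\mathfrak a$ be a finite dimensional complex Lie superalgebra such that $\mathfrak a_{\bar0}$ is solvable and $[\mathfrak a_{\bar1},\mathfrak a_{\bar1}]\subset[\mathfrak a_{\bar0},\mathfrak a_{\bar0}]$. Then its finite dimensional irreducible modules have dimension one.
\end{lemma}

The trivial module is of the intermediate series, so from now on $V$ is a nontrivial Harish-Chandra $\g$-module. Write $d(\lambda)=\dim V_\lambda$. The weights of $V$ lie in one coset of $\Gamma$, hence in at most two cosets of $M$. Some weight is nonzero, because the spaces $\g_\gamma$ with $\gamma\ne0$ generate $\g$.

For the rest of this section, $n\ge1$ and $V$ is uniformly bounded. The symbol $Y_\gamma$ stands for $L_\gamma$ ($\gamma\in M$) or for $G_\gamma$ ($\gamma\in s+M$).

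\begin{lemma}\label{diff}
The element $c$ acts on $V$ as zero, and there is $r\ge1$ such that
\begin{equation}\label{omega}
\sum_{i=0}^r(-1)^i\binom ri L_{\mu-ih}Y_{\gamma+ih}=0\quad\text{on }V
\end{equation}
for all $\mu,h\in M$ and all $Y_\gamma$.
\end{lemma}

\begin{proof}
We may assume $h\ne0$. There is an isomorphism $\Vir\to\Vir[\Z h]$ sending $c$ to $hc$ and $L_i$ to $h^{-1}L_{ih}$ modulo $\C c$. Every nonzero module has an irreducible subquotient, so Lemma \ref{rankone} gives $cV=0$. Over $\Vir[\Z h]$, the module $V$ is a direct sum of modules $W=\bigoplus_iV_{\lambda+ih}$ with $\lambda\ne0$. By Lemma \ref{rankone}, each nonzero subquotient of $W$ has $0$ or $\lambda$ as a weight. Hence $W$ has length at most $\ell=2\max d$.

Consider the formal series $Y_\gamma(z)=\sum_{i\in\Z}Y_{\gamma+ih}z^{-i}$ with coefficients in $\operatorname{End}V$, and abbreviate $L_0(z)$ to $L(z)$. Comparing coefficients, we get from \eqref{rel}
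\[
(1-u/z)\,[L_\mu(u),Y_\gamma(z)]=\kappa h\,Y_{\mu+\gamma}(z)\sum_{i\in\Z}(z/u)^i,
\]
where $\kappa=2$ for $Y=L$ and $\kappa=\frac32$ for $Y=G$. This gives two rules.
\begin{enumerate}
\item[(a)] $L_\mu(u)$ and $Y_\gamma(z)$ commute after multiplication by $(u-z)^2$.
\item[(b)] Suppose an expression is linear in $[L_\mu(u),Y_\gamma(z)]$ and otherwise involves $u,z$ only through a polynomial factor. If it vanishes, it still vanishes when we replace the commutator by $Y_{\mu+\gamma}(z)$ and set $u=z$ in the polynomial. Indeed, multiply by $1-u/z$ and take the constant term in $u$.
\end{enumerate}

In $A_{a,b}$, the vector $L_{p-i}L_{q+i}x_j$ is a polynomial in $i$ of degree at most two. So the coefficients of $(z-w)^3L(z)L(w)$ annihilate the composition factors of each $W$, and any product of $\ell$ of them annihilates $V$:
\[
(z_1-w_1)^3L(z_1)L(w_1)\cdots(z_\ell-w_\ell)^3L(z_\ell)L(w_\ell)=0 .
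\]
Multiplying by the factors $(z_i-w_j)^3$ with $i\ne j$ and using (a), we obtain
\[
\prod_{i,j=1}^\ell(z_i-w_j)^3\cdot L(z_1)\cdots L(z_\ell)\cdot L(w_1)\cdots L(w_\ell)=0 .
\]
The polynomial is symmetric in the $z_i$, so the identity holds for every ordering of the $L(z_i)$. We may therefore replace their product by $[L(z_1),[L(z_2),\dots,L(z_\ell)]\cdots]$. The same applies to the $L(w_j)$. Repeated use of (b) now gives
\begin{equation}\label{LL}
(z-w)^{3\ell^2}L(z)L(w)=0 .
\end{equation}

Next, for any $e\ge0$,
\begin{equation}\label{shift}
(z-u)^eL_\mu(z)L(u)=0\quad\Longrightarrow\quad(z-w)^{e+2}L_\mu(z)Y_\gamma(w)=0 .
\end{equation}
To see this, take the commutator with $Y_\gamma(w)$ and multiply by $(z-w)^2$. By (a), what remains is $(z-u)^e(z-w)^2L_\mu(z)[L(u),Y_\gamma(w)]=0$, and (b) applies.

By \eqref{LL} and \eqref{shift}, $(z-w)^{3\ell^2+2}L(z)L_\mu(w)=0$ for all $\mu\in M$. Interchange the two series by (a) and apply \eqref{shift} again. The result is $(z-w)^rL_\mu(z)Y_\gamma(w)=0$ with $r=3\ell^2+4$. Its coefficient of $z^rw^0$ is \eqref{omega}.
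\end{proof}

Thus $V$ is a module over $\bar\g=\g/\C c$. Let $\mathcal A$ be the group algebra of $M$, with basis $\{t^\mu\}$ and derivation $(t^\mu)'=\mu t^\mu$. The rule $t^\mu Y_\gamma=Y_{\mu+\gamma}$ gives $\bar\g=\mathcal AL_0\oplus\mathcal AG_s$, and for $a,b\in\mathcal A$ we have
\begin{gather*}
[aL_0,bL_0]=(ab'-a'b)L_0,\qquad [aL_0,bG_s]=(ab'+sab-\tfrac12a'b)G_s,\\
[aG_s,bG_s]=2t^{2s}abL_0 .
\end{gather*}
Let $\m\subset\mathcal A$ be the ideal generated by $1-t^{b_1},\dots,1-t^{b_n}$, and put $\p_j=\m^j\bar\g$. The formulas show that $[\p_i,\p_j]\subset\p_{i+j-1}$. So $\p=\p_1$ is a subalgebra, each $\p_j$ is an ideal of finite codimension in $\p$, and
\begin{equation}\label{split}
\bar\g=\p\oplus\C G_s\oplus\C L_0 .
\end{equation}

\begin{lemma}\label{coinv}
For $q=nr$, the $\p$-module $V/\p_qV$ is nonzero and finite dimensional.
\end{lemma}

\begin{proof}
Choose a weight $\omega\ne0$. Define $\pi:V\to V_\omega$ to be $L_{\omega-\lambda}$ on $V_\lambda$ if $\lambda\in\omega+M$, and zero on the other weight spaces. Then $\pi\ne0$, since it is multiplication by $\omega$ on $V_\omega$. By \eqref{omega}, $\pi(xV)=0$ for every $x=(1-t^h)^rY_\gamma\in\bar\g$. Since $\m^{q}\subset\sum_j(1-t^{b_j})^r\mathcal A$, it follows that $\pi(\p_qV)=0$. Hence $V\ne\p_qV$.

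Applying $(1-t^h)^qL_0\in\p_q$ to $V_\lambda$ shows that
\[
V_\lambda\subset V_{\lambda+h}+\cdots+V_{\lambda+qh}+\p_qV\qquad(\lambda\ne0,\ h\in M).
\]
Write the elements of a coset of $M$ as $\lambda=\lambda_0+\sum m_jb_j$, taking $\lambda_0=0$ if the coset is $M$. If some $|m_j|\ge q$, then $\lambda\ne0$, and the inclusion with $h=b_j$ or $h=-b_j$ reduces $\sum|m_j|$. So $V/\p_qV$ is spanned by the images of the finitely many weight spaces with all $|m_j|<q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
We check that Lemma \ref{lie} applies to $\p/\p_q$. If $a,b\in\m$, then $ab'-a'b$ and its derivative $ab''-a''b$ both lie in $\m$. Hence the second derived algebra of $\m L_0$ lies in $\m^2L_0$, which is nilpotent modulo $\p_q$. So the even part is solvable. Moreover, for $\mu\ne0$ the identity
\[
[aL_0,t^\mu bL_0]-[t^\mu aL_0,bL_0]=2\mu t^\mu abL_0
\]
gives $[\m L_0,\m L_0]\supset\m^2L_0\supset[\m G_s,\m G_s]$.

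By Lemmas \ref{lie} and \ref{coinv}, $V$ therefore has a $\p$-submodule $H$ of codimension one. Let $v\in V_\lambda$ be even or odd, and suppose that $v\in H$ and $G_sv\in H$. By \eqref{split} and the Poincar\'e--Birkhoff--Witt theorem,
\[
U(\bar\g)v=U(\p)v+U(\p)G_sv\subset H,
\]
so $v=0$ by irreducibility. One of the two conditions on $v$ is automatic: either $G_s=0$, or $H$ contains a whole parity component of $V$. Thus on each parity component of $V_\lambda$ a single linear condition forces $v=0$, and that component has dimension at most one.
\end{proof}

\section{Proofs of the Theorems in the General Case}

Now let $n\ge2$, and suppose that $V$ is not uniformly bounded. The restricted dual $V^*=\bigoplus_\lambda(V_\lambda)^*$ is a Harish-Chandra module of the same kind, with $\dim(V^*)_{-\lambda}=d(\lambda)$. An operator $L_\alpha$ is injective on $V^*$ if and only if it is surjective on $V$.

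Call $\alpha\in M\setminus\{0\}$ \emph{raising for $V$} if every $v\in V$ has the following property:
\begin{equation}\label{raise}
\text{for each }\gamma\in\Gamma,\qquad\g_{\gamma+k\alpha}v=0\quad\text{for all integers }k\gg0 .
\end{equation}
It suffices to check this for one nonzero $v$. Indeed, the vectors satisfying \eqref{raise} form a submodule, because $\g_{\gamma+k\alpha}\g_\beta v\subset\g_\beta\g_{\gamma+k\alpha}v+\g_{\beta+\gamma+k\alpha}v$.

\begin{lemma}\label{inj}
If $\alpha$ is raising for $V$, then $L_{-\alpha}$ is injective on $V$.
\end{lemma}

\begin{proof}
Let $L_{-\alpha}v=0$. For $\gamma\notin\Q\alpha$ we have $\g_\gamma=[L_{-\alpha},\g_{\gamma+\alpha}]$, so descending induction on $k$ in \eqref{raise} gives $\g_\gamma v=0$. Since $n\ge2$, there is $\beta\in M\setminus\Q\alpha$, and for $\gamma\in\Q\alpha$ we have $\g_\gamma=[L_\beta,\g_{\gamma-\beta}]+[L_{2\beta},\g_{\gamma-2\beta}]$. Thus $\g v=0$. As $V$ is irreducible and nontrivial, $v=0$.
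\end{proof}

Let $P$ be the set of $\alpha$ such that $\alpha$ is raising for $V$ and $-\alpha$ is raising for $V^*$. If $\alpha\in P$ and $k\ge1$, then $k\alpha\in P$. Lemma \ref{inj} for $V^*$ then shows that $L_{k\alpha}$ is surjective on $V$, that is, $V_{\lambda+k\alpha}=L_{k\alpha}V_\lambda$. But for large $k$, $L_{k\alpha}$ annihilates the finite dimensional space $V_\lambda$. Hence, for all $\alpha\in P$ and $\lambda\in\C$,
\begin{equation}\label{decay}
d(\lambda+\alpha)\le d(\lambda),\qquad d(\lambda+k\alpha)=0\quad\text{for }k\gg0 .
\end{equation}
To find elements of $P$, define for $\omega\in\C$
\[
N(\omega)=d(\omega)+d(\omega+s)+d(\omega-s)+\sum_{j=1}^n\bigl(d(\omega+b_j)+d(\omega-b_j)\bigr).
\]

\begin{lemma}\label{count}
If $\alpha\in M$ and $d(\omega-\alpha)>N(\omega)$, then $\alpha\in P$.
\end{lemma}

\begin{proof}
Clearly $\alpha\ne0$. By counting dimensions, some nonzero $v\in V_{\omega-\alpha}$ is annihilated by $L_\alpha$, by $G_{\alpha+s}$ and by all $L_{\alpha\pm b_j}$. Let
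\[
B=\{\beta\in M\mid L_{\beta+k\alpha}v=0\text{ for }k\gg0\}.
\]
Choose $b_i\notin\Q\alpha$. Then $(\operatorname{ad}L_\alpha)^kL_{\alpha+b_i}$ is a nonzero multiple of $L_{b_i+(k+1)\alpha}$, so $b_i\in B$. For fixed $\beta$ and $k\gg0$, the brackets
\[
[L_{\beta+k\alpha},L_{\alpha\pm b_j}]\quad\text{and}\quad[L_{\beta+k\alpha},G_{\alpha+s}]
\]
are nonzero multiples of $L_{\beta\pm b_j+(k+1)\alpha}$ and $G_{\beta+s+(k+1)\alpha}$. The first gives $B\pm b_j\subset B$, so $B=M$. The second then shows that $v$ satisfies \eqref{raise}. Thus $\alpha$ is raising for $V$. The hypothesis also holds for $(V^*,-\omega,-\alpha)$ in place of $(V,\omega,\alpha)$, so $-\alpha$ is raising for $V^*$.
\end{proof}

\begin{lemma}\label{half}
There is an additive map $f:\C\to\R$ with $f(M)\ne0$ that is bounded above on the weights of $V$.
\end{lemma}

\begin{proof}
Since $d$ is unbounded on some coset of $M$, Lemma \ref{count} shows that $P\ne\emptyset$. No nonempty sum $\alpha_1+\cdots+\alpha_p$ of elements of $P$, with repetitions allowed, is zero. Otherwise \eqref{decay} would give, for every $\lambda$,
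\[
d(\lambda)\ge d(\lambda+\alpha_1)\ge d(\lambda+\alpha_1+\cdots+\alpha_p)=d(\lambda),
\]
and hence $d(\lambda)=d(\lambda+k\alpha_1)=0$ for $k\gg0$.

As $P$ consists of lattice points, a convex combination of them equal to $0$ could be chosen with rational coefficients. So $0$ is not in the convex hull of $P$ in $M\otimes_\Z\R\cong\R^n$. By convex separation, some nonzero linear form $f$ on this space is nonnegative on $P$. Extend $f|_M$ to a $\Q$-linear map $\C\to\R$.

By \eqref{decay}, moving far enough along an element of $P$, we find in each coset of $M$ a point $\omega$ with $N(\omega)=0$. For every weight $\lambda$ in that coset, Lemma \ref{count} gives $\omega-\lambda\in P$, so $f(\lambda)\le f(\omega)$. At most two cosets contain weights, and the lemma follows.
\end{proof}

Fix such an $f$. It is bounded below on the weights of $V^*$, so every $\alpha\in M$ with $f(\alpha)>0$ lies in $P$. By Lemma \ref{inj}, whenever $x-y\in M$ and $f(x)>f(y)$,
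\begin{equation}\label{mono}
L_{y-x}:V_x\to V_y\ \text{ is injective},\qquad L_{x-y}:V_y\to V_x\ \text{ is surjective}.
\end{equation}

\begin{lemma}\label{cyclic}
The group $f(M)$ is cyclic.
\end{lemma}

\begin{proof}
Suppose not; then $f(M)$ is dense in $\R$. We work in one coset of $M$ that contains a weight. Let $\tau$ be the supremum of $f$ on the weights in this coset, and call $\tau-f(x)$ the \emph{depth} of $x$. At negative depth $d$ is zero. By \eqref{mono}, $d$ does not decrease as the depth increases, and so it is positive at positive depth. Being integer valued, $d$ has a constant value $m\ge1$ at all depths in some interval $(0,3\epsilon)$.

Choose $y_1\ne y_2$ with depths in $(2\epsilon,3\epsilon)$, and let $S$ be the infinite set of points with depth in $(0,\epsilon)$. Let $x,w\in S$ be distinct. The point $x+w-y_i$ has negative depth, so $L_{w-y_i}V_x=0$. Thus \eqref{rel} gives
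\[
L_{w-y_i}L_{y_i-x}=(2y_i-x-w)L_{w-x}\quad\text{on }V_x\qquad(i=1,2).
\]
By \eqref{mono}, both maps in the composite $V_x\to V_{y_i}\to V_w$ on the left are bijective. Fix a basis of each weight space, take determinants, and divide the equation for $i=1$ by that for $i=2$. We get
\[
R(x+w)=D(x)E(w),\qquad\text{where }R(u)=\Bigl(\frac{2y_1-u}{2y_2-u}\Bigr)^m
\]
and $D,E$ are functions $S\to\C\setminus\{0\}$. Fix $w_1\ne w_2$ in $S$. The rational functions $E(w_2)R(x+w_1)$ and $E(w_1)R(x+w_2)$ of $x$ agree at infinitely many points, so they are equal. But the only zero of the first is $2y_1-w_1$, and the only zero of the second is $2y_1-w_2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
By Lemma \ref{cyclic} and $2\Gamma\subset M$, we may multiply $f$ by a positive number so that $f(\Gamma)=\Z$. Then $f$ attains a maximum $\tau$ on the weights of $V$. Put $X=\bigoplus_{f(x)=\tau}V_x$. This is a $\g^0$-module with $\g^+X=0$. If $X_1$ is a nonzero $\g^0$-submodule of $X$, then $V=U(\g^-)X_1$, and comparing the parts where $f=\tau$ gives $X_1=X$. So $X$ is irreducible.

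In each of the at most two cosets of $M$ containing weights, choose $y$ with $f(y)<\tau$. By \eqref{mono}, $d(x)\le d(y)$ for all weights $x$ of $X$ in that coset. Hence $X$ is uniformly bounded, and it is of the intermediate series by part (1) applied to $\g^0$.

The module $V$ is a quotient of $U(\g)\otimes_{U(\g^0\oplus\g^+)}X$. Every proper submodule of this induced module lies in the part where $f<\tau$, so its irreducible quotient is unique. If $X$ were trivial, that quotient would be trivial. Hence $X$ is nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{sharp}(1), we may assume that $V$ is not uniformly bounded. Take $f$ and $X\subset V$ as above, and choose $\beta_1,\beta_2\in M$ with $\beta_1\ne0$ and $f(\beta_1)=0<f(\beta_2)$. Since $X$ is nontrivial, it contains an even or odd vector $v\ne0$ of nonzero weight. The nontrivial module $X'=U(\Vir[\Z\beta_1])v$ has multiplicities at most one. In any direct sum decomposition of $X'$, the generator $v$ therefore lies in one summand. So $X'$ is indecomposable, and hence of the intermediate series.

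Every $L_{i\beta_1+j\beta_2}$ with $j>0$ lies in $\g^+$ and annihilates $X'$. Thus $U(\Vir[\Z\beta_1\oplus\Z\beta_2])X'\subset V$ is a nonzero quotient of the generalized Verma module induced from $X'$, and $V$ is finitely-dense.
\end{proof}

\end{document}
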